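\documentclass[leqno,11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{Higher rank Clifford indices of Petri curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Clifford index, Petri curve, semistable vector bundle, Mercat's conjecture}

\begin{abstract}
Feyzbakhsh and Li proved that on a hyperplane section of genus $g$ of a K3 surface of Picard rank one, a semistable bundle of rank $r$ and slope $\mu\leq g-1$ has at most about $r+r\mu^2/4g$ independent sections. We show that, up to a factor $1+O(\mu/g)$ and lower order terms, this bound follows from the Petri condition for line bundles alone. Consequently all higher rank Clifford indices of every Petri curve are at least $2\sqrt{g+1}-5$. This is optimal up to an additive constant, with K3 curves as the extremal examples. We also treat arbitrary curves. Double covers and plane quintics aside, the coefficient $1/2$ in the higher rank Clifford theorem can be replaced by $(3-\sqrt5)/2$, and by the optimal value $1/3$ when $\mu\leq 3(g-1)/4$. It follows that Mercat's inequality holds on every curve once $h^0/r$ exceeds a linear function of the Clifford index.
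\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $C$ is a smooth complex projective curve of genus $g\geq 2$ with canonical bundle $K$. A vector bundle $E$ on $C$ of rank $r$ and degree $d$ has slope $\mu(E)=d/r$ and \emph{Clifford index}
\[
\Cliff(E)=\mu(E)-2\left(\frac{h^0(E)}{r}-1\right).
\]
If $E$ is semistable and $0\leq \mu(E)\leq g-1$, then $h^0(E)\leq r+d/2$ by the higher rank Clifford theorem \cite[Theorem 2.1]{BGN}. For $g\geq 4$, the \emph{rank $r$ Clifford index} $\Cliff_r(C)$ is the least value of $\Cliff(E)$ over semistable bundles of rank $r$ with $\mu(E)\leq g-1$ and $h^0(E)\geq 2r$. For $r=1$ it is the classical index $\Cliff(C)$. The curve $C$ is a \emph{Petri curve} if the multiplication map
\[
H^0(L)\otimes H^0(K\otimes L^{-1})\longrightarrow H^0(K)
\]
is injective for every line bundle $L$. Petri curves form a dense Zariski open subset of the moduli space of curves \cite{Gie}. Our main theorem says that this condition on line bundles controls bundles of every rank.

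\begin{Thm}\label{thm:petri}
Let $C$ be a Petri curve of genus $g$, and let $E$ be a semistable bundle on $C$ of rank $r$ and slope $\mu$, with $0\leq\mu\leq g-1$. Then for some integer $a\geq 2$,
\begin{equation}\label{eq:lines}
\frac{h^0(E)}{r}\leq 1+\frac1a\left(\mu+1-\left\lfloor\frac{g}{a+1}\right\rfloor\right).
\end{equation}
In particular,
\begin{equation}\label{eq:quadratic}
\frac{h^0(E)}{r}\leq 1+\min\left\{\frac{(\mu+2)^2}{4(g+1)-\frac73(\mu+2)},\ \frac{\mu+2}{3}\right\}.
\end{equation}
If $g\geq 4$, then for every $r\geq 1$,
\begin{equation}\label{eq:cliff}
\Cliff_r(C)\geq 2\sqrt{g+1}-5.
\end{equation}
\end{Thm}

The model for this statement is the theorem of Feyzbakhsh and Li \cite[Theorem 1.1]{FL}. For a K3 surface $X$ with $\Pic(X)=\mathbb ZH$ and a smooth curve $C\in|H|$, they used Bridgeland stability conditions on $X$ to prove
\begin{equation}\label{eq:FL}
\frac{h^0(E)}{r}<1+\frac{g\mu^2}{4(g-1)^2}+\frac1g,
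\end{equation}
and they computed $\Cliff_r(C)$ for $2\leq r\leq\sqrt g$. A general member of $|H|$ is a Petri curve by Lazarsfeld's theorem \cite{Laz}. Theorem \ref{thm:petri} shows that the leading term $\mu^2/4g$ of \eqref{eq:FL} is already forced by that property, with no surface present. Semicontinuity carries \eqref{eq:FL} to a very general curve, but it requires one open condition for each rank and says nothing about a given Petri curve.

The bundles constructed in \cite{FL} show that the leading term of \eqref{eq:quadratic} is sharp (Remark \ref{rem:sharp}). They also show that
\[
\inf\{\Cliff_r(C): C\text{ a Petri curve of genus }g,\ r\geq1\}=2\sqrt g+O(1),
\]
see Corollary \ref{cor:inf}. Mercat's conjecture \cite{Mer} predicted that $\Cliff_r(C)=\Cliff(C)$, which is $\lfloor (g-1)/2\rfloor$ for a Petri curve. It holds in rank two on a general curve \cite{BF}, and it fails on K3 curves \cite{FO,FL}. We conclude that, up to a bounded error, no Petri curve violates it by more than K3 curves do.

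Our second theorem drops the Petri condition. For arbitrary curves, the bounds known to us that are valid in all ranks keep Clifford's coefficient $1/2$ outside a short initial range of slopes. Re \cite{Re} lowers $r+d/2$ by $r/2$ for non-hyperelliptic curves, and Mercat \cite{Mer} lowers it by $r$ when $\Cliff(C)\geq 2$. Lange and Newstead \cite{LN} have finer results in small rank. Stronger bounds in all ranks have come from embedding $C$ in a suitable surface; see \cite{FL,FKLR}, and \cite{FNO} for a recent application. For line bundles, on the other hand, Castelnuovo's inequality gives the coefficient $1/3$ unless $C$ is a double cover.

\begin{Thm}\label{thm:all}
Assume that $C$ has no map of degree two onto a curve of genus less than $(g-1)/6$. Let $E$ be a semistable bundle on $C$ of rank $r$ and degree $d\geq0$.
\begin{enumerate}
\item[(a)] If $\mu(E)\leq\frac34(g-1)$, then $h^0(E)\leq r+\frac13d$.
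\item[(b)] If $\mu(E)\leq g-1$ and $C$ is not a smooth plane quintic, then $h^0(E)\leq r+\frac{3-\sqrt5}{2}\,d$.
\end{enumerate}
\end{Thm}

On a trigonal curve, equality holds in (a) for direct sums of copies of a power of the trigonal pencil. The proof also gives a form of Mercat's conjecture that is true for all curves and all ranks.

\begin{Thm}\label{thm:mercat}
Let $C$ be any smooth curve of genus $g\geq4$, and let $E$ be a semistable bundle of rank $r$ with $\mu(E)\leq g-1$. If
\[
\frac{h^0(E)}{r}\geq 1+\frac{1+\sqrt5}{2}\,\Cliff(C),
\]
then $\Cliff(E)\geq\Cliff(C)$.
\end{Thm}

A threshold linear in $\Cliff(C)$ cannot be avoided (Remark \ref{rem:linear}).

Two questions about slopes near $g-1$ are left open. At $\mu=g-1$, Theorem \ref{thm:petri} bounds $h^0(E)/r$ by about $g/3$, whereas \eqref{eq:FL} gives about $g/4$. We do not know whether the latter holds on all Petri curves. Nor do we know whether the coefficient $1/3$ of Theorem \ref{thm:all}(a) persists up to slope $g-1$.

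\subsection{Approach}
Let $L$ be a globally generated line bundle with $a$ sections, and let $M$ be the kernel of its evaluation map. If a bundle $G$ satisfies both $H^0(G\otimes M)=0$ and $H^1(G\otimes L)=0$, then $a\,h^0(G)\leq\chi(G\otimes L)$. When $L$ has the least degree allowed by Brill--Noether theory, this inequality is essentially a tangent line to the parabola \eqref{eq:FL}.

There is no reason for both vanishings to hold. However, the Petri condition says that $H^1(M^\vee\otimes L)=0$, and so every bundle is an extension of a bundle satisfying the first vanishing by a bundle satisfying the second. We apply this for all $a$ in turn. The result is a filtration of $E$ in which each factor, or its Serre dual, satisfies the first vanishing for some $a$ and the second for $a+1$. The irreducibility of the varieties of linear series then provides a single series for which both hold. The semistability of $E$ is used only at the end, to add up the contributions of the factors.

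For Theorems \ref{thm:all} and \ref{thm:mercat}, we map a subbundle of the evaluation kernel of $E$ to the evaluation kernel of $K(-D)$, with $D$ a general divisor. A descent on the rank produces a line bundle that has many sections and moves with $D$. Classical Castelnuovo theory then applies.

\section{Review: linear series on Petri curves}

For a vector bundle $F$ on $C$ we write
\[
M_F:=\ker\big(H^0(F)\otimes\cO_C\to F\big).
\]
This is a subbundle of $H^0(F)\otimes\cO_C$, and $H^0(M_F)=0$. For any bundle $G$, the space $H^0(G\otimes M_F)$ is the kernel of the multiplication map $H^0(G)\otimes H^0(F)\to H^0(G\otimes F)$.

As usual, $W^n_d\subset\Pic^d(C)$ is the locus of line bundles with at least $n+1$ sections. The scheme $G^n_d$ parametrizes pairs $(L,W)$, where $L\in\Pic^d(C)$ and $W\subset H^0(L)$ has dimension $n+1$. Put $\rho(n,d)=g-(n+1)(g-d+n)$.

\begin{Thm}[{\cite[IV.4.1, V.1.1, V.1.4]{ACGH}, \cite{FuL}}]\label{thm:classical}
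Let $d\geq1$ and $n\geq0$. If $\rho(n,d)\geq0$, then $W^n_d$ is non-empty. If $\rho(n,d)>0$, then it is connected. If $C$ is a Petri curve, then $G^n_d$ is smooth.
\end{Thm}

The map $G^n_d\to W^n_d$ is proper and surjective, and its fibres are Grassmannians. Hence on a Petri curve $G^n_d$ is irreducible whenever $\rho(n,d)>0$.

For the rest of this section and the next, $C$ is a Petri curve. For $a\geq2$ set
\[
d_a:=g-1+a-\left\lfloor\frac ga\right\rfloor .
\]
This is the least $d$ with $\rho(a-1,d)\geq0$, and it increases strictly with $a$. For each $a\geq2$ we fix a line bundle $L_a\in W^{a-1}_{d_a}$ and put $M_a:=M_{L_a}$.

\begin{Lem}\label{lem:La}
The line bundle $L_a$ is globally generated, $h^0(L_a)=a$, and $H^1(M_a^\vee\otimes L_a)=0$. Moreover $M_2\cong L_2^{-1}$.
\end{Lem}

\begin{proof}
The Petri condition gives $h^0(L)h^1(L)\leq g$ for every line bundle $L$. By Riemann--Roch, $h^0(L)\geq a$ therefore implies $\deg L\geq d_a$. Since $d_a<d_{a+1}$, we get $h^0(L_a)=a$. Since removing a base point would lower the degree, $L_a$ has none. In particular $M_2\cong L_2^{-1}$. Finally, $H^1(M_a^\vee\otimes L_a)$ is dual to $H^0(K\otimes L_a^{-1}\otimes M_a)$, which is the kernel of the Petri map of $L_a$.
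\end{proof}

\section{Bounds for global sections on a Petri curve}

In this section we prove \eqref{eq:lines} and \eqref{eq:quadratic}.

\subsection{A filtration defined by the minimal linear series}

\begin{Lem}\label{lem:torsion}
Let $F$ be a vector bundle and let $a\geq2$. There is a subbundle $T\subset F$ such that
\[
H^1(T\otimes L_a)=0\qquad\text{and}\qquad H^0\big((F/T)\otimes M_a\big)=0 .
\]
\end{Lem}

\begin{proof}
Let $\mathcal T$ be the class of coherent sheaves $A$ with $H^1(A\otimes L_a)=0$. It is closed under extensions, and under quotients because $C$ is a curve. It contains all torsion sheaves, and it contains $M_a^\vee$ by Lemma \ref{lem:La}.

Choose $T$ maximal among the subsheaves of $F$ that belong to $\mathcal T$. Then no non-zero subsheaf of $F/T$ belongs to $\mathcal T$. Hence $F/T$ is torsion-free and $\Hom(M_a^\vee,F/T)=0$.
\end{proof}

\begin{Def}
Let $a\geq2$. A vector bundle $G$ is \emph{of type $a$} if
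\[
H^0(G\otimes M_a)=0\qquad\text{and}\qquad H^1(G\otimes L_{a+1})=0 .
\]
\end{Def}

\begin{Lem}\label{lem:filtration}
Let $F$ be a vector bundle with $H^0(F\otimes M_2)=0$. Then there is a filtration by subbundles
\[
0=F_2\subset F_3\subset\dots\subset F_N=F
\]
such that $F_{a+1}/F_a$ is of type $a$ (possibly zero) for $2\leq a<N$.
\end{Lem}

\begin{proof}
Since $d_a\to\infty$, we can choose $N\geq3$ with $H^1(F\otimes L_N)=0$. Put $F_N=F$. For $a=N-1,\dots,3$, let $F_a\subset F_{a+1}$ be the subbundle obtained by applying Lemma \ref{lem:torsion} to $F_{a+1}$ and $a$. Put $F_2=0$.

For $2\leq a<N$ we have $H^1(F_{a+1}\otimes L_{a+1})=0$, and this vanishing passes to the quotient $F_{a+1}/F_a$. The vanishing of $H^0((F_{a+1}/F_a)\otimes M_a)$ holds by construction when $a\geq3$. It holds for $a=2$ because $F_3\subset F$.
\end{proof}

\subsection{Sections of the factors}
For $a\geq2$, define the affine functions
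\[
\ell_a(x):=1+\frac1a\left(x+1-\left\lfloor\frac g{a+1}\right\rfloor\right),\qquad
\ell_a^*(x):=\ell_a(2g-2-x)+x-g+1 .
\]
Their gradients are $1/a$ and $1-1/a$, and they agree at $x=g-1$. Therefore
\begin{equation}\label{eq:dual}
\ell_a^*(x)\leq\ell_a(x)\qquad\text{for }x\leq g-1 .
\end{equation}
The next statement has no stability hypothesis.

\begin{Prop}\label{prop:type}
Let $G$ be a non-zero bundle of type $a$, and put $G^*:=K\otimes G^\vee$. Then
\[
h^0(G)\leq\rk(G)\,\ell_a(\mu(G))\qquad\text{and}\qquad h^0(G^*)\leq\rk(G^*)\,\ell_a^*(\mu(G^*)).
\]
\end{Prop}

\begin{proof}
Let $Z=G^{a-1}_{d_{a+1}}$. As $d_{a+1}>d_a$, the Brill--Noether number of $Z$ is positive, so $Z$ is irreducible. Consider two conditions on a point $(L,W)\in Z$:
\begin{enumerate}
\item[(i)] the multiplication map $H^0(G)\otimes W\to H^0(G\otimes L)$ is injective;
\item[(ii)] $H^1(G\otimes L)=0$.
\end{enumerate}
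Condition (ii) is open by semicontinuity. To see that (i) is open, fix an effective divisor $B$ so large that $H^1(G\otimes L(B))=0$ for all $L$ of degree $d_{a+1}$. The maps $H^0(G)\otimes W\to H^0(G\otimes L(B))$ then form a homomorphism of vector bundles on $Z$, and they have the same kernels as the maps in (i).

Let $D$ be an effective divisor of degree $d_{a+1}-d_a$. Condition (i) holds at the point $(L_a(D),H^0(L_a))$, because $H^0(G\otimes M_a)=0$. Condition (ii) holds at $(L_{a+1},W)$ for any hyperplane $W\subset H^0(L_{a+1})$. By irreducibility, both hold at some point $(L,W)$. Thus
\[
a\,h^0(G)\leq h^0(G\otimes L)=\rk(G)\big(\mu(G)+d_{a+1}-g+1\big)=a\rk(G)\,\ell_a(\mu(G)).
\]
This is the first inequality. The second follows from it, since $\mu(G)=2g-2-\mu(G^*)$ and $h^0(G^*)=h^0(G)+\rk(G^*)(\mu(G^*)-g+1)$.
\end{proof}

\subsection{An upper bound for semistable bundles}

\begin{proof}[Proof of \eqref{eq:lines}]
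Apply Lemma \ref{lem:torsion} to $E$ with $a=2$, and let $T\subset E$ be the resulting subbundle. Then $E/T$ satisfies the hypothesis of Lemma \ref{lem:filtration}. So does $T^*=K\otimes T^\vee$, because $H^0(T^*\otimes M_2)$ is dual to $H^1(T\otimes L_2)=0$.

Filter $E/T$ and $T^*$ by Lemma \ref{lem:filtration}. Taking annihilators turns the filtration of $T^*$ into a filtration of $T$. Its factors are the Serre duals of the factors of $T^*$, in the reverse order. We join the filtrations of $T$ and $E/T$ and discard the zero factors, to obtain
\[
0=E_0\subset E_1\subset\dots\subset E_n=E .
\]
The factors inside $T$ come first. They are Serre duals of bundles of type $a$, with $a\geq2$ decreasing. The remaining factors are of type $a$, with $a\geq2$ increasing.

Let $r_i$ and $\mu_i$ be the rank and the slope of $E_i/E_{i-1}$. Proposition \ref{prop:type} gives $h^0(E_i/E_{i-1})\leq r_if_i(\mu_i)$, where $f_i$ is the appropriate function $\ell_a^*$ or $\ell_a$. The gradients $\sigma_1,\dots,\sigma_n$ of $f_1,\dots,f_n$ form a subsequence of
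\[
\dots,\ \tfrac34,\ \tfrac23,\ \tfrac12,\ \tfrac12,\ \tfrac13,\ \tfrac14,\ \dots,
\]
so $\sigma_1\geq\dots\geq\sigma_n$. Put $\delta_i=\deg E_i-\mu\rk E_i$. Then $\delta_0=\delta_n=0$, and $\delta_i\leq0$ because $E$ is semistable. Since $r_i(\mu_i-\mu)=\delta_i-\delta_{i-1}$, summation by parts gives
\[
h^0(E)\leq\sum_{i=1}^nr_if_i(\mu_i)
=\sum_{i=1}^nr_if_i(\mu)+\sum_{i=1}^{n-1}(\sigma_i-\sigma_{i+1})\delta_i
\leq r\max_if_i(\mu).
\]
By \eqref{eq:dual}, the last term is at most $r\ell_a(\mu)$ for some $a\geq2$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:quadratic}]
Put $u=h^0(E)/r-1$ and $y=\mu+2$, so that $0<y\leq g+1$. We may assume $u\geq0$. Take $a$ as in \eqref{eq:lines} and put $m=a+1\geq3$. Since $\lfloor g/m\rfloor\geq(g+1)/m-1$, inequality \eqref{eq:lines} implies
\begin{equation}\label{eq:m}
y\geq(m-1)u+\frac{g+1}{m}.
\end{equation}
If $m\geq4$, this gives $u\leq y/3$. If $m=3$, it gives $2u\leq y-(g+1)/3\leq2y/3$. So $u\leq y/3$ in both cases.

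Now add $u$ to both sides of \eqref{eq:m}. The inequality of arithmetic and geometric means yields $(y+u)^2\geq4(g+1)u$. Hence
\[
y^2\geq u\big(4(g+1)-2y-u\big)\geq u\left(4(g+1)-\tfrac73y\right),
\]
and the last factor is positive.
\end{proof}

\begin{Rem}\label{rem:sharp}
Let $X$ be a K3 surface with $\Pic(X)=\mathbb ZH$ and $H^2=2g-2$. A general $C\in|H|$ is a Petri curve \cite{Laz}. For $r\geq2$ and $g\geq\max\{r^2,6\}$, \cite[Theorem 4.1 and its proof]{FL} provides a semistable bundle $E_r$ on $C$ with
\[
\rk E_r=r,\qquad\deg E_r=2g-2,\qquad h^0(E_r)\geq r+\lfloor g/r\rfloor .
\]
Let $r$ and $g/r^2$ both tend to infinity. Then $\lfloor g/r\rfloor/r$ and the first term of the minimum in \eqref{eq:quadratic} are both $(1+o(1))\,\mu(E_r)^2/4g$. So \eqref{eq:quadratic} is asymptotically attained.
\end{Rem}

\section{Higher rank Clifford indices}

We now complete the proof of Theorem \ref{thm:petri} and compare it with the K3 case.

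\begin{proof}[Proof of \eqref{eq:cliff}]
Let $E$ be semistable of rank $r$ and slope $\mu\leq g-1$, with $u=h^0(E)/r-1\geq1$. Then $\mu\geq0$, so \eqref{eq:m} holds for some $m\geq3$. Therefore
\[
\Cliff(E)=\mu-2u\geq(m-3)u+\frac{g+1}m-2\geq m+\frac{g+1}m-5\geq2\sqrt{g+1}-5 .\qedhere
\]
\end{proof}

\begin{Cor}\label{cor:inf}
For $g\geq6$, let $c_g$ be the infimum of $\Cliff_r(C)$ over all Petri curves $C$ of genus $g$ and all $r\geq1$. Then
\[
2\sqrt{g+1}-5\leq c_g<2\sqrt g+2 .
\]
If $g$ is a square, then moreover $c_g<2\sqrt g-2$.
\end{Cor}

\begin{proof}
The lower bound is \eqref{eq:cliff}. For the upper bounds, take the bundle $E_r$ of Remark \ref{rem:sharp} with $r=\lfloor\sqrt g\rfloor$. It has at least $2r$ sections, so $c_g\leq\Cliff(E_r)<2g/r-2$. Since $g\leq r^2+2r$, we have $g/r\leq\sqrt g+2$. If $g$ is a square, then $g/r=\sqrt g$.
\end{proof}

\section{Arbitrary smooth curves}

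From now on $C$ is any smooth curve of genus $g\geq2$. Theorems \ref{thm:all} and \ref{thm:mercat} both follow from the next statement.

\begin{Prop}\label{prop:tri}
Let $\nu$ be a real number with $2<\nu\leq3$. Let $E$ be a semistable bundle of rank $r$ and slope $\mu\geq0$ such that
\begin{equation}\label{eq:many}
\deg E<\nu\,(h^0(E)-r).
\end{equation}
Then at least one of the following holds:
\begin{enumerate}
\item[(i)] $(\nu-1)^2\mu>\nu(g-1)$;
\item[(ii)] $C$ is a smooth plane quintic and $\nu<8/3$;
\item[(iii)] $C$ has a map of degree two onto a curve of genus $h$, with $\nu^2h<(\nu-1)(\nu-2)\mu$.
\end{enumerate}
\end{Prop}

\subsection{Review: families of birational linear series}
The following bound is due to Accola, Griffiths and Harris; see \cite{Har}. We include the short proof.

\begin{Lem}\label{lem:AGH}
Let $L$ be a special, globally generated line bundle of degree $e$ with $h^0(L)=a+1$. Assume that $C\to\mathbb P^a$ is birational onto its image. Then $W^a_e$ has dimension at most $h^0(L^2)-3a$ at $L$.
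\end{Lem}

\begin{proof}
Put $N=K\otimes L^{-1}$, so that $h^0(N)=g-e+a\geq1$. Let $U\subset H^0(K)$ be the image of $H^0(L)\otimes H^0(N)$. The tangent space of $W^a_e$ at $L$ has dimension $g-\dim U$ \cite[IV.4.2]{ACGH}.

Let $Z$ be a general effective divisor of degree $a-1$. By the general position theorem, $P=H^0(L(-Z))$ is a base point free pencil. Moreover $h^1(L^2(-Z))=h^1(L^2)$, because $h^0(L^2)\geq a-1$. The base point free pencil trick gives
\[
\dim\big(P\cdot H^0(N)\big)=2h^0(N)-h^1(L^2).
\]
All sections in $P\cdot H^0(N)$ vanish on $Z$. As $\dim U\geq a+1$, the divisor $Z$ imposes $a-1$ conditions on $U$. Hence
\[
\dim U\geq2(g-e+a)-h^1(L^2)+a-1=g+3a-h^0(L^2).\qedhere
\]
\end{proof}

\subsection{From a vector bundle to a family of line bundles}
We use a construction of Butler \cite{But}. Let $F$ be a vector bundle, and let $S\subset M_F$ be a non-zero subbundle. Let $V_S\subset H^0(F)$ be the smallest subspace with $S\subset V_S\otimes\cO_C$, and put
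\[
G_S:=(V_S\otimes\cO_C)/S .
\]
This is a vector bundle generated by $V_S$, and the evaluation map induces a non-zero map $G_S\to F$. Since $H^0(S)=0$, the space $V_S$ injects into $H^0(G_S)$.

\begin{Lem}\label{lem:transfer}
Put $s=\rk S$, $f=\rk G_S$ and $e=-\deg S=\deg G_S$. For every effective divisor $D$ with
\[
\deg D<g-\frac{e-s}{f},
\]
there is a non-zero map $S\to M_{K(-D)}$.
\end{Lem}

\begin{proof}
We have $h^0(G_S)\geq s+f$, so Riemann--Roch gives
\[
h^0(K\otimes G_S^\vee)\geq fg-(e-s)>f\deg D .
\]
Hence there is a non-zero map $G_S\to K(-D)$. It induces a linear map $t\colon V_S\to H^0(K(-D))$, which is non-zero because $V_S$ generates $G_S$. The map $t\otimes\mathrm{id}_{\cO_C}$ sends $S$ into $M_{K(-D)}$. If it vanished on $S$, then $S$ would lie in $\ker(t)\otimes\cO_C$, contrary to the minimality of $V_S$.
\end{proof}

\begin{Lem}\label{lem:line}
Let $\nu$ and $E$ be as in Proposition \ref{prop:tri}, and put $\beta=\mu(\nu-1)/\nu$. Let $D$ be an effective divisor of degree $n\leq g-\beta$ with $h^0(K(-D))=g-n$. Then $K(-D)$ contains a globally generated line bundle $L$ with
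\[
h^0(L)\geq2\qquad\text{and}\qquad\deg L<\nu\,(h^0(L)-1).
\]
\end{Lem}

\begin{proof}
\textbf{Step 1.} We show that $M_{K(-D)}$ has a non-zero subbundle of slope greater than $-\nu$.

By semistability and $\mu\geq0$, every subsheaf of $E$ has degree at most $\deg E$. So $M_E$ has degree at least $-\deg E$ and rank at least $h^0(E)-r>0$. By \eqref{eq:many}, $\mu(M_E)>-\nu$. Let $S\subset M_E$ be the first step of the Harder--Narasimhan filtration, and let $s,f,e$ be as in Lemma \ref{lem:transfer}. Then $0\leq e<\nu s$.

Let $E'\subset E$ be the subsheaf generated by $V_S$. The kernel of $V_S\otimes\cO_C\to E'$ lies in $M_E$ and contains $S$. So it has rank at least $s$ and slope at most $-e/s$. It follows that $\deg E'\geq e$ and $\rk E'\leq f$, and the semistability of $E$ gives $e\leq\mu f$. Therefore
\[
\frac{e-s}{f}<\frac ef\left(1-\frac1\nu\right)\leq\beta\leq g-n .
\]
By Lemma \ref{lem:transfer} there is a non-zero map $S\to M_{K(-D)}$. As $S$ is semistable, the saturation of its image has slope greater than $-\nu$.

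\textbf{Step 2.} We show that a subbundle of least rank with this property defines a line bundle.

Now let $S\subset M_{K(-D)}$ have the least rank among the non-zero subbundles of slope greater than $-\nu$, and let $s,f,e$ refer to this $S$. Every proper non-zero subbundle of $S$ has slope at most $-\nu$, so $S$ is stable. Also $s\leq g-n-1$.

Suppose that $f\geq2$. Since $e<\nu s\leq3s$, we get $(e-s)/f<s$. Add general points to $D$ to obtain a divisor $D'$ of degree $g-s$ with $h^0(K(-D'))=s$. Lemma \ref{lem:transfer} gives a non-zero map
\[
S\longrightarrow M_{K(-D')}\subset M_{K(-D)} .
\]
The saturation of its image has slope greater than $-\nu$, and its rank is at most $\rk M_{K(-D')}=s-1$. This contradicts the choice of $S$.

Hence $f=1$. So $L=G_S$ is a globally generated line bundle with a non-zero map to $K(-D)$. It satisfies $h^0(L)\geq s+1$ and $\deg L=e<\nu s$.
\end{proof}

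\begin{proof}[Proof of Proposition \ref{prop:tri}]
Put $\beta=\mu(\nu-1)/\nu$. Conclusion (i) reads $(\nu-1)\beta>g-1$, so we may assume $\beta\leq g$. Let $n=\lfloor g-\beta\rfloor\geq0$. Then
\begin{equation}\label{eq:n}
g-1-n<\beta .
\end{equation}

For integers $a\geq1$ and $e\leq2g-2$ with $e<\nu a$, let $\cW_{a,e}\subset\Pic^e(C)$ be the locally closed set of special, globally generated line bundles with exactly $a+1$ sections. Only finitely many of these sets are non-empty. For $L\in\cW_{a,e}$, the system $|K\otimes L^{-1}|$ has dimension $g-1-e+a$.

By Lemma \ref{lem:line}, a general effective divisor $D$ of degree $n$ is contained in a member of one of these systems, with $a+1\leq h^0(K(-D))=g-n$. Each member contains only finitely many such $D$. Hence there is a pair $(a,e)$ and an irreducible component $\cW$ of $\cW_{a,e}$ with
\begin{equation}\label{eq:count}
a\leq g-1-n\qquad\text{and}\qquad n\leq\dim\cW+g-1-e+a .
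\end{equation}
A non-degenerate curve in $\mathbb P^a$ has degree at least $a$, and $e<3a$. So every $L\in\cW$ defines a map of degree one or two onto its image.

\smallskip
\emph{Case I: some $L\in\cW$ defines a birational map, and $e\geq g$.} Here $h^0(L^2)=2e-g+1$. Lemma \ref{lem:AGH} and \eqref{eq:count} give
\[
n\leq e-2a<(\nu-2)a\leq(\nu-2)(g-1-n).
\]
Adding $g-1-n$ to both sides, we get $g-1<(\nu-1)(g-1-n)$. By \eqref{eq:n}, conclusion (i) holds.

\smallskip
\emph{Case II: some $L\in\cW$ defines a birational map, and $e\leq g-1$.} Here $a\geq2$, and $C$ is not hyperelliptic since it carries a special birational series. Lemma \ref{lem:AGH} and Clifford's theorem give
\[
0\leq\dim\cW\leq h^0(L^2)-3a\leq e+1-3a\leq0 .
\]
So $\dim\cW=0$ and $e=3a-1$, and $L^2$ attains equality in Clifford's theorem. This forces $L^2\cong K$ and $g=3a$. Now \eqref{eq:count} gives $n\leq a$, and \eqref{eq:n} gives $\beta>2a-1$. Also $\nu>e/a=3-1/a$. If $a\geq3$, then
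\[
(\nu-1)\beta>\frac{(2a-1)^2}{a}>4a-4\geq3a-1=g-1,
\]
and (i) holds. If $a=2$, then $e=5$ and $g=6$, so $C$ is a smooth plane quintic. In that case either (ii) holds, or $\nu\geq8/3$ and $(\nu-1)\beta>5$, which is (i).

\smallskip
\emph{Case III: every $L\in\cW$ defines a map of degree two.} The curve $C$ has finitely many involutions. So there is a double cover $\pi\colon C\to Y$ through which the map of $L$ factors for all $L$ in a dense subset of $\cW$. Let $h$ be the genus of $Y$. Each such $L$ equals $\pi^*A$ for a line bundle $A$ on $Y$ with $h^0(A)=a+1$. In particular $\dim\cW\leq h$.

Since $\deg A=e/2<2a$, Clifford's theorem shows that $A$ is non-special. Hence $e=2a+2h$, and the inequality $e<\nu a$ becomes $a>2h/(\nu-2)$. Combining this with \eqref{eq:count} and \eqref{eq:n}, we obtain
\[
\frac{\nu h}{\nu-2}<a+h\leq g-1-n<\frac{(\nu-1)\mu}{\nu}.
\]
This is (iii).
\end{proof}

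\subsection{Upper bounds and Mercat's inequality}
Write $\varphi=(1+\sqrt5)/2$. Then $\varphi^2=\varphi+1=2+\varphi^{-1}$ and $\varphi^{-2}=(3-\sqrt5)/2$.

\begin{proof}[Proof of Theorem \ref{thm:all}]
If (a) fails, then Proposition \ref{prop:tri} applies with $\nu=3$. Conclusion (i) says that $\mu>\frac34(g-1)$, and (ii) requires $\nu<8/3$, so both are false. Conclusion (iii) gives $h<2\mu/9\leq(g-1)/6$, which is excluded by hypothesis.

If (b) fails, then the proposition applies with $\nu=\varphi^2$. For this value, $(\nu-1)^2=\nu$ and $(\nu-1)(\nu-2)=1$. Conclusion (i) says that $\mu>g-1$, and (ii) says that $C$ is a plane quintic. Conclusion (iii) gives $h<(g-1)/\varphi^4<(g-1)/6$. All three are excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mercat}]
Put $c=\Cliff(C)$, $\mu=\mu(E)$ and $u=h^0(E)/r-1\geq\varphi c$. As $E$ has a non-zero section, $\mu\geq0$. For $c=0$ the statement is the higher rank Clifford theorem. For $c\in\{1,2\}$ we have $h^0(E)\geq2r$, and it is known that $\Cliff_r(C)\geq c$ for all $r$ in these two cases \cite[Propositions 2.6 and 3.5]{LN}. So let $c\geq3$, and suppose that $\Cliff(E)<c$.

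Put $\nu=2+c/u$. Then $2<\nu\leq\varphi^2$ and $\mu<2u+c=\nu u$, so Proposition \ref{prop:tri} applies. Conclusion (i) fails because $(\nu-1)^2\leq\nu$ and $\mu\leq g-1$. Conclusion (ii) fails because a plane quintic has Clifford index one. So $C$ is a double cover of a curve $Y$ of genus $h$, where
\[
h<\frac{(\nu-1)(\nu-2)}{\nu^2}\,\nu u=\frac{\nu-1}{\nu}\,c\leq\frac c\varphi .
\]
The curve $Y$ has a pencil of degree at most $(h+3)/2$. Hence $C$ has gonality at most $h+3$, and $c\leq h+1$. It follows that $c<1+c/\varphi$, that is, $c<\varphi^2<3$. This is a contradiction.
\end{proof}

\begin{Rem}\label{rem:linear}
The curves of Remark \ref{rem:sharp} have $\Cliff(C)=g/2+O(1)$. The bundle $E_3$ satisfies $h^0(E_3)/3\geq g/9$ and $\Cliff(E_3)\leq4g/9+O(1)$. So Theorem \ref{thm:mercat} becomes false if $(1+\sqrt5)/2$ is replaced by any constant smaller than $2/9$.
\end{Rem}

\end{document}
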